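\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\bbox}{\hfill $\Box$}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\proof}{\noindent {\it Proof.}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]

\begin{document}

\title{{\bf\Large A Berry Esseen Theorem for Read-$k$ Sums\\ and Arbitrarily Wired Lightbulbs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{AMS 2020 subject classifications: Primary: 60F05, 60C05. Secondary: 60G42, 62E17.}
\footnotetext{Key words and phrases: Stein's method, read-$k$ family, lightbulb process, card shuffling, change of measure.}

\begin{abstract}
Let $Y_1,\ldots,Y_n \in [0,1]$ be functions of a sequence of independent inputs. Suppose that altering one input can affect at most $k$ of them, and that those at risk can be named without looking at the later inputs. With $\mu$ and $\sigma^2$ the mean and variance of $S=\sum_j Y_j$, and $Z$ standard normal, we prove
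$$
\sup_{z \in \mathbb{R}} \left|P\left( \frac{S-\mu}{\sigma} \le z \right)-P(Z \le z)\right| \le \frac{70\,k^{3/2}}{\sigma^2}\Big(\sum_{j=1}^n \Var(Y_j)\Big)^{1/2}.
$$
A summand may depend on any number of inputs in any manner, so every two summands may be dependent. The class contains all read-$k$ families, the lightbulb process, composition Markov chains, and statistics of any shuffle by independent transpositions, stopped at any fixed time. For counts with $k$ bounded and $\sum_j \Var(Y_j)=O(\sigma^2)$ the rate $1/\sigma$ is optimal. The proof uses Stein's method, although the usual third moment term need not be small here. The remainder is instead kept with its sign and bounded by a change of measure in the values of the summands.
\end{abstract}

\section{Introduction}
In the lightbulb process of Rao, Rao and Zhang [\ref{rrz}], a model for receptors switched on and off by a drug, $n$ bulbs start in the off position and on day $r=1,\ldots,n$ a uniformly chosen set of $r$ of them is toggled. Goldstein and Zhang [\ref{gz}] proved that the standardized number of bulbs lit at the end is within $O(n^{-1/2})$ of the normal in Kolmogorov distance. Their size bias coupling leaves the variance of a conditional expectation to be estimated, which they do with the diagonalization of the chain found by Zhou and Lange [\ref{zl}]. Goldstein and Xia [\ref{gx}] later gave an exponentially accurate approximation of binomial type. Both arguments rest on the exchangeability of the bulbs and on the toggling rule.

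We show that a bound of the same order needs neither. It is enough that each elementary random choice reaches only a few bulbs, and that these bulbs do not pass the disturbance on. The wiring, the laws of the choices and the response of each bulb may all be arbitrary, and the only quantities left to compute are variances.

Write $[n]=\{1,\ldots,n\}$. Let $X=(X_1,\ldots,X_m)$ be independent random elements of arbitrary measurable spaces, called the inputs, and let $Y_j=f_j(X)$, $j \in [n]$, for real measurable functions $f_j$.

\begin{condition} \label{cond}
There are positive numbers $b_1,\ldots,b_n,B$ with $\sup f_j-\inf f_j \le b_j$, and for each $t \in [m]$ a set $T_t=T_t(x_1,\ldots,x_t,x_t') \subset [n]$, depending measurably on its arguments, such that for all $x=(x_1,\ldots,x_m)$ and $x_t'$,
\begin{equation} \label{invar}
f_j(x)=f_j(x_1,\ldots,x_{t-1},x_t',x_{t+1},\ldots,x_m) \quad \mbox{for all $j \notin T_t$,}
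\end{equation}
and
\begin{equation} \label{reach}
\sum_{j \in T_t} b_j \le B.
\end{equation}
\end{condition}
Thus $T_t$ contains every summand that may change when $x_t$ is replaced by $x_t'$. It may depend on these two values and on the earlier inputs, but not on the later ones.

Throughout, $Z$ is a standard normal variable with distribution function $\Phi$. For $S$ with variance $\sigma^2>0$ we write
$$
\rho(S)=\sup_{z \in \mathbb{R}} \left|P\left(\frac{S-ES}{\sigma} \le z\right)-\Phi(z)\right|.
$$

\begin{theorem} \label{thm:main}
Suppose that Condition \ref{cond} holds and that $S=\sum_{j=1}^n Y_j$ has variance $\sigma^2>0$. Then
\begin{equation} \label{main}
\rho(S) \le 70\,\frac{B\tau}{\sigma^2} \qquad \mbox{where} \qquad \tau^2=B\sum_{j=1}^n \frac{\Var(Y_j)}{b_j}.
\end{equation}
In particular, if each $f_j$ takes values in $[0,1]$ and (\ref{invar}) holds with $|T_t| \le k$, then
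\begin{equation} \label{main:k}
\rho(S) \le 70\,\frac{k^{3/2}\sqrt{v}}{\sigma^2} \qquad \mbox{where} \qquad v=\sum_{j=1}^n \Var(Y_j).
\end{equation}
\end{theorem}

One always has $\sigma \le \tau$, and the ratio $\tau/\sigma$ measures cancellation among the summands. When it is bounded, (\ref{main}) has the order $B/\sigma$ of the classical Berry Esseen theorem for independent summands bounded by $B$. Section \ref{sec:sharp} shows that this order is optimal, and that the theorem is false if $T_t$ may depend on later inputs. We do not know whether the factor $\tau/\sigma$ can be removed when it is large.

When the sets $T_t$ are constant, each input is read by at most $k$ summands, and $Y_1,\ldots,Y_n$ is a read-$k$ family in the sense of Gavinsky, Lovett, Saks and Srinivasan [\ref{glss}]. For example, arbitrary functions of the edges at each vertex of a random graph with independent edges form a read-$2$ family. Such families obey the H\"older inequality of Finner [\ref{finner}] and Chernoff type tail bounds [\ref{glss}], but we know of no published central limit theorem for them, even for $k=2$. Letting $T_t$ depend on the past brings in random permutations, built one transposition at a time. In this way the lightbulb process satisfies Condition \ref{cond} with $k=3$, and every shuffle by independent transpositions satisfies it with $k=4$.

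Three general methods come close to this setting. The first is local dependence, developed by Rinott [\ref{rinott}], Chen and Shao [\ref{cs}] and Cai, Shao and Zhang [\ref{csz}], among others. Its sharp form, due to Janisch [\ref{janisch}], is
\begin{equation} \label{depgraph}
\rho(S) \le C(D+1)^2\sigma^{-3}\sum_j E|Y_j-EY_j|^3
\end{equation}
for summands having a dependency graph of maximal degree $D$. Since $\sigma^2 \le kv$, the bound (\ref{main:k}) is at most $70k^2v/\sigma^3$. For indicators, therefore, Theorem \ref{thm:main} replaces $D+1$ in (\ref{depgraph}) by $k$. In the random graph example $k=2$, while the natural dependency graph is complete.

The second is the method of Chatterjee [\ref{chat}] for functions of independent variables, carried to the Kolmogorov distance by Lachi\`eze-Rey and Peccati [\ref{lrp}]. It requires the sum of the third absolute moments of the changes in $S$ caused by resampling single inputs to be small compared with $\sigma^3$. For the number of vertices of odd degree in $G(n,1/2)$ this sum has order $n^2$, while $\sigma^3$ has order $n^{3/2}$. The third is martingale approximation. By Bolthausen's examples [\ref{bolt82}], general bounds for martingales with bounded increments lose a logarithm even when the total conditional variance is constant, and in our setting it is not constant.

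Our proof begins with a Stein coupling in the sense of Chen and R\"ollin [\ref{cr}]. Center the summands, let $\delta_t$ be a symmetrized increment of the Doob martingale of $S$, and let $U_t=\sum_{j \in T_t}Y_j$. Then
\begin{equation} \label{stein:id}
E[Sg(S)]=E\sum_{t=1}^m \delta_t\big(g(S)-g(S-U_t)\big).
\end{equation}
The standard next step bounds the Taylor remainder by $\sum_t E|\delta_t|U_t^2$. This fails here: for the number of vertices of $G(n,1/2)$ with degree at least $n/2$, that sum is of order $\sigma^3$. We work instead with the signed moments
\begin{equation} \label{def:R}
R_r=\sum_{t=1}^m \delta_t U_t^r, \qquad r \ge 1.
\end{equation}
These are not martingales, because $U_t$ depends on the future. But all the $U_t$ depend on the future only through the vector $(Y_1,\ldots,Y_n)$, and if that vector is replaced by a fixed $y \in \mathbb{R}^n$ then $R_r$ becomes a martingale. The main step of the paper is to pass from fixed $y$ to the true, random one at the price of a Gaussian relative entropy, which is of order $\tau^2/B^2$. The change of measure is that of PAC-Bayesian analysis; see Seldin et al.\ [\ref{seldin}] for martingales and Catoni and Giulini [\ref{cg}] for Gaussian perturbations of a parameter. We have not seen it applied to the remainder in Stein's method.

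Section \ref{sec:stein} turns bounds on the signed moments into a bound on the Kolmogorov distance. Section \ref{sec:S} constructs the coupling, proves Theorem \ref{thm:main}, and gives applications and examples. The two estimates on the signed moments are proved in Section \ref{sec:mart}, and some elementary Gaussian calculations are in the Appendix.

\section{Couplings with Small Signed Moments} \label{sec:stein}
Let $\varphi_\epsilon$ be the normal density with mean zero and variance $\epsilon^2$, and let $\|\cdot\|_2$ be the $L^2$ norm. We need two standard facts about Gaussian smoothing, which are proved in the Appendix with the constants stated.

\begin{lemma} \label{lem:smooth}
Let $\epsilon>0$.
\begin{enumerate}
\item For all integers $q \ge 0$ and all $x$, we have $|\varphi_\epsilon^{(q)}(x)| \le \sqrt{2\,q!}\,(2/\epsilon)^q \varphi_{\sqrt{2}\epsilon}(x)$.
\item If $W$ is independent of $Z$, $D=\sup_z|P(W \le z)-\Phi(z)|$ and $D_\epsilon=\sup_z|P(W+\epsilon Z \le z)-\Phi(z)|$, then
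$0.68D \le D_\epsilon+0.44\epsilon+\epsilon^2/8$.
\end{enumerate}
\end{lemma}

The next theorem asks nothing of the absolute moments $\sum_t|\delta_t||U_t|^r$. The device of solving an inequality that has $D$ on both sides follows Bolthausen [\ref{bolt84}] and Rinott and Rotar [\ref{rr}].

\begin{theorem} \label{thm:abstract}
Let $W$ have mean zero and variance one. Let $\delta_t,U_t$, $t \in [m]$, be bounded variables on the same space such that (\ref{stein:id}) holds, with $W$ in place of $S$, for all bounded continuous $g$. Define $R_r$ by (\ref{def:R}). Suppose that for some $\gamma>0$ we have $E|R_1-1| \le 7\gamma$, and that for every $r \ge 2$ there is a variable $\Xi_r \ge 0$ with
\begin{equation} \label{hyp:R}
|R_r| \le \sqrt{2^r r!}\;\gamma^{r-1}\left(\frac{3}{2}+\Xi_r\right) \quad \mbox{and} \quad \|\Xi_r\|_2 \le 7\gamma.
\end{equation}
Then $\rho(W) \le 70\gamma$.
\end{theorem}

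\proof We may assume $\gamma \le 1/70$. Put $D=\rho(W)$, $\epsilon=10\gamma$ and $\eta=\sqrt{2}\epsilon$, so that $\eta \le 0.3$. Fix $z$, and let $g$ be the bounded solution of the Stein equation
$$
g'(w)-wg(w)={\bf 1}_{\{w \le z\}}-\Phi(z).
$$
It satisfies $0<g \le \sqrt{2\pi}/4$ and $|g'| \le 1$ ([\ref{cgs}], Lemma 2.3). Hence $h(w)=wg(w)$ has $|h'(w)| \le 1+|w|$ almost everywhere.

Let $\bar g=g*\varphi_\epsilon$. This function is bounded on the real line, extends to an entire function, and has $|\bar g'| \le 1$. Take $Z$ independent of all other variables. Evaluating the Stein equation at $W+\epsilon Z$ and integrating by parts in $Z$ gives
$$
P(W+\epsilon Z \le z)-\Phi(z)=E\big[(1-\epsilon^2)\bar g'(W)-W\bar g(W)\big].
$$
Apply (\ref{stein:id}) to $\bar g$, and expand $\bar g(W-U_t)$ in its Taylor series about $W$. We obtain
\begin{equation} \label{expand}
|P(W+\epsilon Z \le z)-\Phi(z)| \le \epsilon^2+E|R_1-1|+\sum_{r \ge 2}\frac{E|\bar g^{(r)}(W)R_r|}{r!}.
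\end{equation}

By the Stein equation, for $r \ge 2$,
$$
\bar g^{(r)}(w)=\big(h'*\varphi_\epsilon^{(r-2)}\big)(w)-\varphi_\epsilon^{(r-2)}(w-z).
$$
Part 1 of Lemma \ref{lem:smooth} therefore gives
$$
|\bar g^{(r)}(w)| \le \sqrt{2\,(r-2)!}\,(2/\epsilon)^{r-2}\psi(w) \quad \mbox{where} \quad \psi(w)=\varphi_\eta(w-z)+|w|+1.3.
$$
Together with (\ref{hyp:R}), this bounds the $r^{th}$ term of the series in (\ref{expand}) by
\begin{equation} \label{term}
2\gamma\left(\frac{2\sqrt{2}\gamma}{\epsilon}\right)^{r-2}E\left[\psi(W)\left(\frac{3}{2}+\Xi_r\right)\right].
\end{equation}

Since $\varphi_\eta(0) \le 0.3/\epsilon$, integration by parts yields
$$
E\varphi_\eta(W-z) \le E\varphi_\eta(Z-z)+D\int|\varphi_\eta'| \le 0.4+0.6D/\epsilon,
$$
so that $E\psi(W) \le 2.7+0.6D/\epsilon$. Also
$$
E[\psi(W)\Xi_r] \le 7\gamma\|\psi(W)\|_2 \le 7\gamma(0.3/\epsilon+2.3) \le 0.45.
$$
The expectation in (\ref{term}) is thus at most $4.5+0.09D/\gamma$. As $2\sum_{q \ge 0}(\sqrt{2}/5)^q \le 3$, the series in (\ref{expand}) is at most $13.5\gamma+0.27D$.

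Using $\epsilon^2 \le 1.5\gamma$ and taking the supremum over $z$, we have $D_\epsilon \le 22\gamma+0.27D$. Part 2 of Lemma \ref{lem:smooth} now gives $0.41D \le 26.6\gamma$, and hence $D \le 70\gamma$. \bbox

\section{Normal approximation of $S$} \label{sec:S}

\subsection{The coupling} \label{sec:coupling}
In this subsection and in Section \ref{sec:mart} we assume Condition \ref{cond} and subtract the means. Then $EY_j=0$, and hence $|f_j| \le b_j$. By intersecting $T_t(x_1,\ldots,x_t,x_t')$ with $T_t(x_1,\ldots,x_{t-1},x_t',x_t)$ we may also assume that $T_t$ is symmetric in its last two arguments.

Let $X'$ be an independent copy of $X$. From now on $T_t$ denotes the random set $T_t(X_1,\ldots,X_t,X_t')$. Let
$$
{\cal F}_t=\sigma(X_1,\ldots,X_t) \quad \mbox{and} \quad {\cal G}_t=\sigma(X_1,X_1',\ldots,X_t,X_t').
$$
For a square integrable function $F$ of $X$, let $F_t=E[F|{\cal F}_t]$ be obtained by integrating out $X_{t+1},\ldots,X_m$. Let $F_t'$ be the same function evaluated with $X_t'$ in place of $X_t$, and put $\nabla_tF=F_t-F_t'$. Given ${\cal G}_{t-1}$, the variables $F_t$ and $F_t'$ are independent and identically distributed with mean $F_{t-1}$. Therefore
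\begin{equation} \label{var}
\Var(F)=\frac{1}{2}\sum_{t=1}^m E(\nabla_tF)^2.
\end{equation}
By (\ref{invar}), $\nabla_tY_j=0$ when $j \notin T_t$. By (\ref{reach}) and the Cauchy Schwarz inequality, for any numbers $a_j$,
\begin{equation} \label{cs:ineq}
\Big(\sum_{j \in T_t}a_j\Big)^2 \le B\sum_{j=1}^n \frac{a_j^2}{b_j}.
\end{equation}

\begin{lemma} \label{lem:var}
If the variables $\phi_j(Y_j)$ are square integrable, then
$$
\Var\Big(\sum_j\phi_j(Y_j)\Big) \le B\sum_j\frac{\Var(\phi_j(Y_j))}{b_j}.
$$
In particular $\sigma \le \tau$.
\end{lemma}

\proof Since $\nabla_t\phi_j(Y_j)=0$ for $j \notin T_t$, the claim follows from (\ref{var}) and (\ref{cs:ineq}). Only (\ref{invar}) and (\ref{reach}) are used, not the boundedness of the $f_j$. \bbox

\medskip
Now define
$$
\delta_t=\nabla_tS, \qquad U_t=\sum_{j \in T_t}Y_j, \qquad Q=\frac{1}{2}\sum_{t=1}^m\delta_t^2, \qquad V=B\sum_{j=1}^n\frac{Y_j^2}{b_j},
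$$
and let $R_r$ be given by (\ref{def:R}). Then $|\delta_t| \le B$, $|U_t| \le B$, $EQ=\sigma^2$ and $EV=\tau^2$.

We call the exchange of $X_t$ and $X_t'$ the {\em swap at $t$}. It preserves the law of $(X,X')$, fixes $T_t$ and all ${\cal G}_{t-1}$-measurable variables, and changes the sign of $\delta_t$. Consequently,
\begin{equation} \label{symm}
\begin{array}{c}
\mbox{if $a$ is ${\cal G}_t$-measurable and is fixed by the swap at $t$,}\\
\mbox{then the conditional law of $\delta_ta$ given ${\cal G}_{t-1}$ is symmetric.}
\end{array}
\end{equation}

\begin{lemma} \label{lem:id}
Identity (\ref{stein:id}) holds for all bounded measurable $g$.
\end{lemma}

\proof As $E[\delta_t|X]=S_t-S_{t-1}$, we have $E[Sg(S)]=\sum_tE[\delta_tg(S)]$. By (\ref{invar}) the variable $S-U_t=\sum_{j \notin T_t}Y_j$ is fixed by the swap at $t$. Hence $E[\delta_tg(S-U_t)]=0$. \bbox

\medskip
The next two lemmas are proved in Section \ref{sec:mart}.

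\begin{lemma} \label{lem:high}
For every integer $r \ge 2$ and every $\lambda>0$ there is a variable $\xi \ge 0$ with $\|\xi\|_2 \le 2$ such that
$$
|R_r| \le \sqrt{2^rr!}\;B^r\left(\lambda Q+\frac{V}{2\lambda B^2}+\frac{\xi}{\lambda}\right).
$$
\end{lemma}

\begin{lemma} \label{lem:first}
We have $\|Q-\sigma^2\|_2 \le 4B\tau$ and $\|R_1-\sigma^2\|_2 \le 7B\tau$.
\end{lemma}

\noindent {\em Proof of Theorem \ref{thm:main}.}
Dividing the $f_j$, the $b_j$ and $B$ by $\sigma$ changes neither side of (\ref{main}), so take $\sigma=1$. Put $\gamma=B\tau$, and assume $\gamma \le 1$, as otherwise there is nothing to prove. Since $\tau \ge 1$, we have $B/\tau \le B \le \gamma$.

Lemmas \ref{lem:id} and \ref{lem:first} give all the hypotheses of Theorem \ref{thm:abstract} except (\ref{hyp:R}). By Lemma \ref{lem:var} and $|Y_j| \le b_j$,
$$
\Var(V) \le B^3\sum_j\frac{EY_j^4}{b_j^3} \le B^2\tau^2.
$$
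Lemma \ref{lem:high} with $\lambda=\tau/B$ gives
$$
|R_r| \le \sqrt{2^rr!}\;B^{r-2}\gamma\left(Q+\frac{V}{2\tau^2}+\frac{B^2\xi}{\tau^2}\right) \le \sqrt{2^rr!}\;\gamma^{r-1}\left(\frac{3}{2}+\Xi_r\right),
$$
where
$$
\Xi_r=|Q-1|+\frac{|V-\tau^2|}{2\tau^2}+\frac{B^2\xi}{\tau^2}
\quad \mbox{satisfies} \quad
\|\Xi_r\|_2 \le 4\gamma+\frac{B}{2\tau}+\frac{2B^2}{\tau^2} \le 7\gamma.
$$
Theorem \ref{thm:abstract} now yields (\ref{main}). For (\ref{main:k}) take $b_j=1$ and $B=k$. \bbox

\subsection{Applications} \label{sec:app}
In the corollaries below $S$ is the sum of the variables described, $\sigma^2>0$ is its variance, and $v=\sum_j\Var(Y_j)$. We begin with fixed wirings.

\begin{corollary} \label{cor:read}
Let $Y_j \in [0,1]$ be a function of $\{X_t: t \in A_j\}$, where each $t$ lies in at most $k$ of the sets $A_j$. Then (\ref{main:k}) holds. If also $\Cov(Y_j,Y_l) \ge 0$ for all $j,l$, then $\rho(S) \le 70k^{3/2}/\sigma$. In particular:
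\begin{enumerate}
\item Let each of $m$ switches be wired to an arbitrary set of at most $k$ bulbs, all initially off. Press the switches independently, switch $t$ with probability $p_t \le 1/2$, toggling its bulbs. The number $S$ of lit bulbs satisfies $\rho(S) \le 70k^{3/2}/\sigma$.
\item In a random graph with independent edges and arbitrary edge probabilities, let $Y_j \in [0,1]$ be any increasing function of the set of edges at vertex $j$. Then $\rho(S) \le 200/\sigma$.
\end{enumerate}
\end{corollary}

\proof Take $T_t=\{j:t \in A_j\}$. Nonnegative covariances give $v \le \sigma^2$. In case 1, with $\theta_t=1-2p_t \in [0,1]$,
$$
4\,\Cov(Y_j,Y_l)=\prod_{t \in A_j \triangle A_l}\theta_t\,\Big(1-\prod_{t \in A_j \cap A_l}\theta_t^2\Big) \ge 0.
$$
In case 2 we have $k=2$, and the covariances are nonnegative by Harris' inequality [\ref{harris}]. \bbox

\medskip
In case 1, $S$ is the syndrome weight of a binary code on a symmetric channel, with no restriction on the row weights of the parity check matrix. Case 2 covers the number of vertices whose degrees exceed given thresholds, at every density. Without monotonicity the bound there is $200\sqrt{v}/\sigma^2$. For comparison, Goldstein [\ref{gold}] obtained the rate $n^{-1/2}$ for the number of vertices of a fixed degree in the sparse homogeneous graph.

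The weights in Theorem \ref{thm:main} allow an input to be read by arbitrarily many small summands. The hypothesis of the next corollary is the usual absolute summability of an interaction, with no penalty on the size of the interacting sets.

\begin{corollary} \label{cor:ham}
Let $S=\sum_{A \subset [m]}H_A$, where $H_A$ is a function of $\{X_t:t \in A\}$, and suppose that $\sum_{A \ni t}(\sup H_A-\inf H_A) \le B$ for all $t$. Then $\rho(S) \le 35B^2\sqrt{m}/\sigma^2$.
\end{corollary}

\proof Discard the constant terms, and take $b_A=\sup H_A-\inf H_A$ and $T_t=\{A: t \in A\}$. Since $\Var(H_A) \le b_A^2/4$, we have $\tau^2 \le (B/4)\sum_Ab_A \le B^2m/4$. \bbox

\medskip
The next two corollaries use sets $T_t$ that depend on the past.

\begin{corollary} \label{cor:shuffle}
Let $X_1,\ldots,X_m$ be independent, each with an arbitrary distribution on the set consisting of the transpositions of $[N]$ and the identity. Let $\pi_t=X_t \circ \cdots \circ X_1$, and call $(\pi_1(i),\ldots,\pi_m(i))$ the path of card $i$. Let $Y_j \in [0,1]$ be a function of the paths of the cards in a set $A_j$, where each card lies in at most $q$ of these sets. Then
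$$
\rho(S) \le 560\,q^{3/2}\sqrt{v}/\sigma^2.
$$
\end{corollary}

\proof Replacing $x_t$ by $x_t'$ changes the path of card $i$ only if $\pi_{t-1}(i)$ is one of the at most four positions moved by $x_t$ or $x_t'$. These cards are determined by $x_1,\ldots,x_t,x_t'$, so (\ref{main:k}) applies with $k=4q$. \bbox

\medskip
With $q=1$ this is a combinatorial central limit theorem for $\sum_ia_{i,\pi_m(i)}$, with bounded entries, that does not ask the deck to be mixed. For a uniform permutation see Bolthausen [\ref{bolt84}], and for counts of unlabelled particles in continuous time see Liggett [\ref{lig}]. Descents and inversions of $\pi_m$ are covered by $q=2$ and $q=N-1$.

We now return to the lightbulb process, in the more general form of the composition chains of [\ref{zl}].

\begin{corollary} \label{cor:light}
Let $n$ bulbs take states in a finite set, starting from given states. In each of finitely many stages $r$, a uniform subset of $s_r$ bulbs is chosen independently of the past, and each chosen bulb $j$ independently makes one step according to a transition matrix $P_{r,j}$. If $Y_j \in [0,1]$ is any function of the successive states of bulb $j$, then $\rho(S) \le 364\sqrt{v}/\sigma^2$.
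\end{corollary}

\proof Let $J_{r,i}$ be independent and uniform on $[i]$. The product of transpositions
$$
\pi_r=(n\;\,J_{r,n}) \circ \cdots \circ (2\;\,J_{r,2})
$$
is a uniform permutation, and we let the set chosen in stage $r$ be $\{j:\pi_r(j) \le s_r\}$. As inputs take, stage by stage, the variables $J_{r,2},\ldots,J_{r,n}$ in this order, followed by one independent uniform variable for each bulb to drive its transition.

Each of the latter inputs affects only one bulb. Changing $J_{r,i}$ from $a$ to $a'$ changes $\pi_r(j)$ only if the preceding transpositions of stage $r$ carry $j$ into $\{i,a,a'\}$. Hence (\ref{main:k}) applies with $k=3$. \bbox

\medskip
The move used here is a close relative of the interchange of two switch variables in [\ref{gz}]. For the standard lightbulb process $v \le n/4$ and $\sigma^2/n \to 1/4$ (see [\ref{gz}]). So we recover the rate $n^{-1/2}$ of that paper for even and odd $n$ at once, though with a larger constant.

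Lastly, truncation gives a Lindeberg theorem for unbounded summands.

\begin{corollary} \label{cor:lind}
Consider a sequence of families of mean zero, square integrable summands satisfying (\ref{invar}) with $|T_t| \le k$, where $k$ may vary along the sequence. Suppose that $kv=O(\sigma^2)$ and that, for every $\eta>0$,
$$
\frac{k}{\sigma^2}\sum_jE\big[Y_j^2{\bf 1}_{\{k|Y_j|>\eta\sigma\}}\big] \to 0.
$$
Then $S/\sigma$ converges in distribution to $Z$.
\end{corollary}

\proof Let $\eta \to 0$ slowly enough that the displayed limit still holds, and put $\widehat Y_j=Y_j{\bf 1}_{\{k|Y_j| \le \eta\sigma\}}$. Lemma \ref{lem:var} with $b_j=1$ and $B=k$ shows that $\sum_j(Y_j-\widehat Y_j)$ has variance $o(\sigma^2)$. Hence $\widehat S=\sum_j\widehat Y_j$ has variance $(1+o(1))\sigma^2$. The $\widehat Y_j$ satisfy Condition \ref{cond} with $b_j=2\eta\sigma/k$, $B=2\eta\sigma$ and $\tau^2 \le kv$. Thus $\rho(\widehat S)=O(\eta)$, and the claim follows from Slutsky's theorem. \bbox

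\subsection{Sharpness} \label{sec:sharp}
{\em The rate.} If $S$ is integer valued and $\sigma \ge 1$, then $\rho(S) \ge 1/(6\sigma)$, by an argument like that of Englund [\ref{eng}]. Indeed, the distribution function of $S$ is constant on $[\lfloor ES \rfloor,\lfloor ES \rfloor+1)$, while that of the approximating normal increases there by at least $\Phi(1/\sigma)-1/2 \ge 1/(3\sigma)$. So (\ref{main:k}) has the exact order for every count with $k$ bounded and $v=O(\sigma^2)$.

\medskip \noindent
{\em The power of $k$.} Let the summands be $k$ copies of each of $m$ independent fair Bernoulli variables. The right side of (\ref{main:k}) is then $140/\sqrt{m}$ for every $k$, and $\rho(S)$ has order $1/\sqrt{m}$. The exponent $3/2$ therefore cannot be lowered.

\medskip \noindent
{\em Third moments do not suffice.} Let $m$ be odd, let the $X_t$ be independent fair signs with sum $M$, and let $S=\sum_tX_t+b\,{\rm sign}(M)$ with $b=m^{1/3}$. This is a read-$2$ sum with $\sigma$ of order $\sqrt{m}$. It avoids the interval $(-b,b)$, so $\rho(S) \ge cm^{-1/6}$ for some $c>0$. Bound (\ref{main}) with all $b_j=2b$ has this same order. But $\sigma^{-3}\sum_jE|Y_j|^3$ is of order $m^{-1/2}$, so (\ref{depgraph}) with $k$ in place of $D+1$ is false for general real summands.

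\medskip \noindent
{\em The sets $T_t$ must not see the future.} Let $m$ be even, let the $X_t$ be fair Bernoulli variables, and let $S=|\sum_tX_t-m/2|$. Write $S$ as the sum of $Y_j={\bf 1}_{\{S \ge j\}}$ over $j \in [m/2]$. Changing one input changes exactly one summand. Moreover $v \le ES \le \sqrt{m}$ and $\sigma^2$ has order $m$, so the right side of (\ref{main:k}) with $k=1$ tends to zero. Yet $2S/\sqrt{m}$ converges in distribution to $|Z|$.

\section{Martingale Estimates} \label{sec:mart}
We keep the notation and conventions of Section \ref{sec:coupling}.

\subsection{Change of measure}

\noindent {\em Proof of Lemma \ref{lem:high}.}
For $y \in \mathbb{R}^n$ let $\nu_y$ be the Gaussian measure on $\mathbb{R}^n$ whose coordinates are independent, with means $y_j$ and variances $Bb_j$. Its relative entropy with respect to $\nu_0$ is $\sum_jy_j^2/(2Bb_j)$. Jensen's inequality, applied under $\nu_y$, gives the Donsker--Varadhan bound
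\begin{equation} \label{dv}
\int\Psi\,d\nu_y \le \sum_j\frac{y_j^2}{2Bb_j}+\log\int e^\Psi\,d\nu_0
\end{equation}
for every polynomial $\Psi$ that is bounded above.

We first express a power as a Gaussian average. For real $u$ and $s \ge 0$ define the real polynomial $h_r(u,s)=E(u+\sqrt{-1}\,sZ)^r$. In terms of the monic Hermite polynomials ${\rm He}_i(x)=E(x+\sqrt{-1}\,Z)^i$, the binomial theorem gives
$$
h_r(u+sx,s)=\sum_{i=0}^r{r \choose i}u^{r-i}s^i\,{\rm He}_i(x).
$$
The ${\rm He}_i(Z)$ are orthogonal with second moments $i!$, and ${r \choose i}i! \le r!$. Hence, for $|u| \le B$ and $s \le B$,
\begin{equation} \label{hermite}
Eh_r(u+sZ,s)=u^r \quad \mbox{and} \quad Eh_r(u+sZ,s)^2 \le c^2, \quad \mbox{where } c=\sqrt{2^rr!}\,B^r.
\end{equation}

Let $s_t^2=B\sum_{j \in T_t}b_j$, so that $s_t \le B$. For $w \in \mathbb{R}^n$ put
$$
a_t(w)=\frac{1}{c}\,h_r\Big(\sum_{j \in T_t}w_j,\;s_t\Big) \quad \mbox{and} \quad
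\Psi_\pm(w)=\sum_{t=1}^m\Big(\pm\lambda\delta_ta_t(w)-\frac{\lambda^2}{2}\delta_t^2a_t(w)^2\Big).
$$
For each outcome, $\Psi_\pm$ is a polynomial in $w$ that is bounded above by $m/2$.

For fixed $w$, the variable $a_t(w)$ is a function of $T_t$. By (\ref{symm}), $\zeta=\lambda\delta_ta_t(w)$ is then symmetric given ${\cal G}_{t-1}$. As in de la Pe\~na [\ref{dlp}], it follows that
$$
E\big[e^{\pm\zeta-\zeta^2/2}\,\big|\,{\cal G}_{t-1}\big]=E\big[e^{-\zeta^2/2}\cosh\zeta\,\big|\,{\cal G}_{t-1}\big] \le 1.
$$
Hence $Ee^{\Psi_\pm(w)} \le 1$, and by Fubini's theorem the variables $I_\pm=\int e^{\Psi_\pm}d\nu_0$ have mean at most one. Put $\xi=\max(0,\log I_+,\log I_-)$. Markov's inequality gives $P(\xi>x) \le 2e^{-x}$ for $x>0$, so $E\xi^2 \le 4$.

Now fix an outcome of $(X,X')$. Inequality (\ref{dv}) holds for all $y$, so we may apply it at $y=(Y_1,\ldots,Y_n)$. Under this $\nu_y$, the sum $\sum_{j \in T_t}w_j$ is normal with mean $U_t$ and variance $s_t^2$. Since $|U_t| \le B$, (\ref{hermite}) gives
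$$
\int a_t\,d\nu_y=U_t^r/c \quad \mbox{and} \quad \int a_t^2\,d\nu_y \le 1.
$$
Therefore
$$
\pm\frac{\lambda R_r}{c}-\lambda^2Q \le \int\Psi_\pm\,d\nu_y \le \frac{V}{2B^2}+\xi,
$$
which is the claim. \bbox

\subsection{The first signed moment}
For bounded functions $F,G$ of $X$ define
$$
\langle F,G\rangle=\frac{1}{2}\sum_{t=1}^mE[\nabla_tF\,\nabla_tG\,|\,{\cal F}_{t-1}],
$$
the predictable covariation of their Doob martingales. It is again a bounded function of $X$, and conditioning on ${\cal G}_{t-1}$ in place of ${\cal F}_{t-1}$ gives the same result. Let $\alpha_{j,t} \ge 0$ be given by $\alpha_{j,t}^2=\frac{1}{2}E[(\nabla_tY_j)^2|{\cal F}_{t-1}]$. The first part of the next lemma is the martingale form of Carleson's embedding; see Garsia [\ref{garsia}] for inequalities of this kind.

\begin{lemma} \label{lem:carl}
For every $j$ and every bounded $({\cal G}_t)$-martingale $L_0,\ldots,L_m$,
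\begin{equation} \label{carleson}
\sum_{t=1}^mE[L_{t-1}^2\alpha_{j,t}^2] \le b_j^2\,EL_m^2.
\end{equation}
For every bounded function $F$ of $X$,
\begin{equation} \label{bracket}
\sum_{j=1}^n\frac{\Var\langle Y_j,F\rangle}{b_j} \le B\,\Var(F).
\end{equation}
\end{lemma}

\proof Let $K_s=\max_{0 \le i \le s}L_i^2$ and $K_{-1}=0$. Since
$$
E\Big[\sum_{t>s}\alpha_{j,t}^2\,\Big|\,{\cal G}_s\Big]=\Var(Y_j|{\cal F}_s) \le b_j^2/4,
$$
the left side of (\ref{carleson}) is at most
$$
\sum_{t=1}^mE[K_{t-1}\alpha_{j,t}^2]=\sum_{s=0}^{m-1}E\Big[(K_s-K_{s-1})\sum_{t>s}\alpha_{j,t}^2\Big] \le \frac{b_j^2}{4}EK_m.
$$
Doob's inequality $EK_m \le 4EL_m^2$ completes the proof of (\ref{carleson}).

For (\ref{bracket}), fix $j$ and define $\beta_t \ge 0$ by $\beta_t^2=\frac{1}{2}E[(\nabla_tF)^2{\bf 1}_{\{j \in T_t\}}|{\cal F}_{t-1}]$. As $\nabla_tY_j$ vanishes unless $j \in T_t$, the conditional Cauchy Schwarz inequality gives
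$$
|\langle Y_j,F\rangle| \le \Lambda, \quad \mbox{where} \quad \Lambda=\sum_t\alpha_{j,t}\beta_t.
$$
Let $L_t=E[\Lambda|{\cal G}_t]$. Since $\alpha_{j,t}\beta_t$ is ${\cal G}_{t-1}$-measurable, (\ref{carleson}) yields
$$
E\Lambda^2=\sum_tE[L_{t-1}\alpha_{j,t}\beta_t] \le b_j\|\Lambda\|_2\Big(\sum_tE\beta_t^2\Big)^{1/2}.
$$
Hence
$$
\Var\langle Y_j,F\rangle \le E\Lambda^2 \le \frac{b_j^2}{2}\sum_tE\big[(\nabla_tF)^2{\bf 1}_{\{j \in T_t\}}\big].
$$
Now divide by $b_j$, sum over $j$, and use (\ref{reach}) and (\ref{var}). \bbox

\medskip
\noindent {\em Proof of Lemma \ref{lem:first}.}
We first bound the variance of $\langle S,S\rangle$, whose mean is $\sigma^2$. The conditional expectation of $\langle Y_j,Y_l\rangle$ given ${\cal F}_t$ is $\Cov(Y_j,Y_l|{\cal F}_t)$ plus an ${\cal F}_{t-1}$-measurable term. By (\ref{invar}), this conditional covariance is unchanged by the swap at $t$ when neither $j$ nor $l$ is in $T_t$. So $\nabla_t\langle Y_j,Y_l\rangle=0$ almost surely on that event, and inclusion--exclusion gives
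$$
\nabla_t\langle S,S\rangle=2\sum_{j \in T_t}\nabla_t\langle Y_j,S\rangle-\sum_{j,l \in T_t}\nabla_t\langle Y_j,Y_l\rangle.
$$
By (\ref{cs:ineq}), (\ref{var}) and (\ref{bracket}),
$$
\frac{1}{2}\sum_tE\Big(\sum_{j \in T_t}\nabla_t\langle Y_j,S\rangle\Big)^2 \le B\sum_j\frac{\Var\langle Y_j,S\rangle}{b_j} \le B^2\sigma^2.
$$
Using (\ref{cs:ineq}) in both indices, and (\ref{bracket}) with $F=Y_l$,
$$
\frac{1}{2}\sum_tE\Big(\sum_{j,l \in T_t}\nabla_t\langle Y_j,Y_l\rangle\Big)^2 \le B^2\sum_{j,l}\frac{\Var\langle Y_j,Y_l\rangle}{b_jb_l} \le B^3\sum_l\frac{\Var(Y_l)}{b_l}=B^2\tau^2.
$$
By (\ref{var}) and the triangle inequality, $\|\langle S,S\rangle-\sigma^2\|_2 \le 2B\sigma+B\tau$.

Next, $Q-\langle S,S\rangle$ is the sum of the martingale differences $\frac{1}{2}(\delta_t^2-E[\delta_t^2|{\cal G}_{t-1}])$. Its second moment is therefore at most $\frac{1}{4}\sum_tE\delta_t^4 \le B^2\sigma^2/2$. As $\sigma \le \tau$, we conclude that $\|Q-\sigma^2\|_2 \le 4B\tau$.

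It remains to compare $R_1$ with $Q$. Write $Y_{j,t}$ and $Y_{j,t}'$ for $F_t$ and $F_t'$ when $F=Y_j$, and put
$$
\overline{U}_t=\frac{1}{2}\sum_{j \in T_t}(Y_{j,t}+Y_{j,t}') \quad \mbox{and} \quad N_{j,s}=\sum_{t \le s}\delta_t{\bf 1}_{\{j \in T_t\}}.
$$
Then
$$
U_t=\frac{\delta_t}{2}+\overline{U}_t+\sum_{j \in T_t}\sum_{s>t}(Y_{j,s}-Y_{j,s-1}).
$$
Multiplying by $\delta_t$ and summing over $t$ gives $R_1=Q+\Gamma_1+\Gamma_2$, where
$$
\Gamma_1=\sum_t\delta_t\overline{U}_t \quad \mbox{and} \quad \Gamma_2=\sum_s\sum_jN_{j,s-1}(Y_{j,s}-Y_{j,s-1}).
$$

The variable $\overline{U}_t$ is ${\cal G}_t$-measurable, is fixed by the swap at $t$, and is bounded by $B$. By (\ref{symm}), $\Gamma_1$ is a sum of martingale differences, and so
$$
E\Gamma_1^2 \le B^2\sum_tE\delta_t^2=2B^2\sigma^2.
$$
By (\ref{symm}) again, each $(N_{j,s})_{s \ge 0}$ is a martingale. The terms of $\Gamma_2$, indexed by $s$, are also martingale differences for $({\cal G}_s)$. Using (\ref{cs:ineq}) and then (\ref{carleson}),
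\begin{align*}
E\Gamma_2^2&=\frac{1}{2}\sum_sE\Big(\sum_{j \in T_s}N_{j,s-1}\nabla_sY_j\Big)^2 \le B\sum_j\frac{1}{b_j}\sum_sE[N_{j,s-1}^2\alpha_{j,s}^2]\\
&\le B\sum_jb_jEN_{j,m}^2=B\sum_tE\Big[\delta_t^2\sum_{j \in T_t}b_j\Big] \le 2B^2\sigma^2.
\end{align*}
Therefore $\|R_1-\sigma^2\|_2 \le 4B\tau+2\sqrt{2}B\sigma \le 7B\tau$. \bbox

\section*{Appendix}
We prove Lemma \ref{lem:smooth}. In part 1 we may take $\epsilon=1$ by scaling, and the case $q=0$ is immediate. For $q \ge 1$ and complex $\zeta$ with $|\zeta|=\sqrt{q}$, the inequality $(x+a)^2 \ge x^2/2-a^2$ with $a={\rm Re}\,\zeta$ gives
$$
|e^{-(x+\zeta)^2/2}| \le e^{-x^2/4+q/2}.
$$
Cauchy's estimate, together with $q! \le q^q$ and $\sqrt{e} \le 2$, then yields
$$
|\varphi_1^{(q)}(x)| \le q!\left(\frac{e}{q}\right)^{q/2}\frac{e^{-x^2/4}}{\sqrt{2\pi}} \le \sqrt{2\,q!}\;2^q\varphi_{\sqrt{2}}(x).
$$

For part 2 let $\Delta(x)=P(W \le x)-\Phi(x)$, and suppose that $D=\sup_x\Delta(x)$; the case $D=-\inf_x\Delta(x)$ is symmetric. For $u \ge 0$ we have $\Delta(x+u) \ge \Delta(x)-u/\sqrt{2\pi}$. Splitting according to whether $Z \le 1$, we obtain
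$$
E\Delta(x+\epsilon-\epsilon Z) \ge \Phi(1)\Delta(x)-\frac{\epsilon\,E(1-Z)_+}{\sqrt{2\pi}}-(1-\Phi(1))D.
$$
The left side equals $P(W+\epsilon Z \le x+\epsilon)-E\Phi(x+\epsilon-\epsilon Z)$. By Taylor's theorem and $|\Phi''| \le 1/4$, it is at most $D_\epsilon+\epsilon^2/8$. Now take the supremum over $x$, and use $2\Phi(1)-1 \ge 0.68$ and $E(1-Z)_+/\sqrt{2\pi} \le 0.44$. \bbox

\section*{Bibliography}
\begin{enumerate}

\item \label{bolt82} Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. {\em Ann. Probab.} {\bf 10}, 672--688.

\item \label{bolt84} Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. {\em Z. Wahrsch. Verw. Gebiete} {\bf 66}, 379--386.

\item \label{csz} Cai, Z.-J., Shao, Q.-M. and Zhang, Z.-S. (2026). Refined Berry-Esseen bounds under local dependence. arXiv:2602.02217.

\item \label{cg} Catoni, O. and Giulini, I. (2017). Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747.

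\item \label{chat} Chatterjee, S. (2008). A new method of normal approximation. {\em Ann. Probab.} {\bf 36}, 1584--1610.

\item \label{cgs} Chen, L.H.Y., Goldstein, L. and Shao, Q.-M. (2011). {\em Normal Approximation by Stein's Method.} Springer.

\item \label{cr} Chen, L.H.Y. and R\"ollin, A. (2010). Stein couplings for normal approximation. arXiv:1003.6039.

\item \label{cs} Chen, L.H.Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. {\em Ann. Probab.} {\bf 32}, 1985--2028.

\item \label{dlp} de la Pe\~na, V.H. (1999). A general class of exponential inequalities for martingales and ratios. {\em Ann. Probab.} {\bf 27}, 537--564.

\item \label{eng} Englund, G. (1981). A remainder term estimate for the normal approximation in classical occupancy. {\em Ann. Probab.} {\bf 9}, 684--692.

\item \label{finner} Finner, H. (1992). A generalization of H\"older's inequality and some probability inequalities. {\em Ann. Probab.} {\bf 20}, 1893--1901.

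\item \label{garsia} Garsia, A.M. (1973). {\em Martingale Inequalities: Seminar Notes on Recent Progress.} Benjamin.

\item \label{glss} Gavinsky, D., Lovett, S., Saks, M. and Srinivasan, S. (2015). A tail bound for read-$k$ families of functions. {\em Random Structures Algorithms} {\bf 47}, 99--108.

\item \label{gold} Goldstein, L. (2013). A Berry-Esseen bound with applications to vertex degree counts in the Erd\H{o}s-R\'enyi random graph. {\em Ann. Appl. Probab.} {\bf 23}, 617--636.

\item \label{gx} Goldstein, L. and Xia, A. (2011). Clubbed binomial approximation for the lightbulb process. arXiv:1111.3984.

\item \label{gz} Goldstein, L. and Zhang, H. (2010). A Berry Esseen theorem for the lightbulb process. arXiv:1001.0612.

\item \label{harris} Harris, T.E. (1960). A lower bound for the critical probability in a certain percolation process. {\em Proc. Cambridge Philos. Soc.} {\bf 56}, 13--20.

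\item \label{janisch} Janisch, M. (2026). A truncated-moment Berry-Esseen bound for dependency graphs. arXiv:2611.36519.

\item \label{lrp} Lachi\`eze-Rey, R. and Peccati, G. (2017). New Berry-Esseen bounds for functionals of binomial point processes. {\em Ann. Appl. Probab.} {\bf 27}, 1992--2031.

\item \label{lig} Liggett, T.M. (2009). Distributional limit theorems for the symmetric exclusion process. {\em Stochastic Process. Appl.} {\bf 119}, 1--15.

\item \label{rrz} Rao, C., Rao, M. and Zhang, H. (2007). One bulb? Two bulbs? How many bulbs light up? A discrete probability problem involving dermal patches. {\em Sankhy\=a} {\bf 69}, 137--161.

\item \label{rinott} Rinott, Y. (1994). On normal approximation rates for certain sums of dependent random variables. {\em J. Comput. Appl. Math.} {\bf 55}, 135--143.

\item \label{rr} Rinott, Y. and Rotar, V. (1997). On coupling constructions and rates in the CLT for dependent summands with applications to the antivoter model and weighted $U$-statistics. {\em Ann. Appl. Probab.} {\bf 7}, 1080--1105.

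\item \label{seldin} Seldin, Y., Laviolette, F., Cesa-Bianchi, N., Shawe-Taylor, J. and Auer, P. (2012). PAC-Bayesian inequalities for martingales. {\em IEEE Trans. Inform. Theory} {\bf 58}, 7086--7093.

\item \label{zl} Zhou, H. and Lange, K. (2009). Composition Markov chains of multinomial type. {\em Adv. Appl. Probab.} {\bf 41}, 270--291.

\end{enumerate}

\end{document}
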